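# Anosov representations with rectifiable limit set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a Jacobian with critical exponent one for every projective Anosov group whose limit set has topological dimension $p\ge1$ and finite $p$-dimensional measure. No irreducibility is needed. It is not always the unstable Jacobian: for every $p\ge2$ we give strongly irreducible groups with $C^1$ limit set for which the unstable Jacobian has arbitrarily large exponent. We also prove a converse, and show that the limit curve of an irreducible Anosov surface group is either Lipschitz or of Hausdorff dimension greater than one.

## 1. Introduction

Let $V=\mathbb R^d$ and let $\Gamma<\mathsf{PGL}(V)$ be a projective Anosov subgroup with limit set $\Lambda\subset\mathbb P(V)$. For convex cocompact groups of hyperbolic isometries, Sullivan [Su] identified the Hausdorff dimension of the limit set with an orbit growth rate. Bowen [Bo] showed that a quasi-Fuchsian limit curve is either round or of dimension greater than one. In higher rank many Zariski dense groups have a limit set that is a Lipschitz submanifold, that is, locally a Lipschitz graph. This paper studies which growth rate detects such regularity.

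Write $\sigma_1\ge\dots\ge\sigma_d$ for the singular values, and set
$$\mathsf a_1=\log\frac{\sigma_1}{\sigma_2},\qquad \mathcal J^u_p=\log\frac{\sigma_1^p}{\sigma_2\cdots\sigma_{p+1}},\qquad h_\Gamma(J)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-sJ(\gamma)}<\infty\Big\}.$$
Pozzetti–Sambarino–Wienhard introduced the *unstable Jacobian* $\mathcal J^u_p$, extending work of Potrie–Sambarino [PS] on convex projective manifolds. Their main theorem [PSW23, Theorem A] states that $h_\Gamma(\mathcal J^u_p)=1$ if $\Gamma$ is strongly irreducible and $\Lambda$ is a Lipschitz submanifold of dimension $p$. For $p=1$ they only require that $\Lambda$ span $V$.

For $p\ge2$ their proof uses [PSW23, Lemma 6.8], which rests on [La, Proposition 10.3]. Stamatiou [St] showed that both auxiliary statements are false. He recovered the result for Zariski dense subgroups of $\mathsf{SL}_d(\mathbb R)$ and of $\mathsf{SO}(m,n)$ with $m\neq n$, and for irreducible AdS quasi-Fuchsian groups. Kim–Zimmer [KZ] avoid the faulty step by assuming strong irreducibility on $\wedge^{p+1}V$ as well. These works leave open whether the statement itself is true. We show that it is not, and replace it by one that needs neither irreducibility nor a manifold structure.

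### The tangent module

We say that $\Lambda$ has *finite $p$-volume* if it has topological dimension $p\geq1$ and $\mathcal H^p(\Lambda)<\infty$. Compact Lipschitz $p$-manifolds are examples. The rectifiable part of such a limit set has positive measure (Lemma 3.1). At almost every point of that part, the tangent space defines a line in $\wedge^{p+1}V$. These lines span a $\Gamma$-invariant subspace
$$T\subset\wedge^{p+1}V,$$
which we call the *tangent module*. For a non-zero subquotient $Q$ of $\wedge^{p+1}V$, let $\|\gamma\|_Q$ be the operator norm on $Q$ and put
$$\mathcal J_Q(\gamma)=(p+1)\log\|\gamma\|-\log\|\gamma\|_Q .$$
The choice $Q=\wedge^{p+1}V$ gives $\mathcal J^u_p$.

**Theorem A.** *Let $\Gamma$ be projective Anosov and let $\Lambda$ have finite $p$-volume. For every non-zero quotient $Q$ of $T$, in particular for $Q=T$,*
$$h_\Gamma(\mathcal J_Q)=1.$$
*More precisely, $\sum_{|\gamma|=n}e^{-\mathcal J_Q(\gamma)}$ is bounded above and below by positive constants independent of $n$.*

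Under strong irreducibility this produces a linear functional. Let $\mathsf G$ be the identity component of the Zariski closure of $\Gamma$, which is then semisimple. Let $\mathsf P<\mathsf G$ be the parabolic subgroup fixing the highest weight line of $V$. We evaluate roots on the Cartan projection of $\mathsf G$.

**Corollary 1.1.** *If $\Gamma$ is strongly irreducible and $\Lambda$ has finite $p$-volume, there are restricted roots $\beta_1,\dots,\beta_p$ of the unipotent radical of $\mathsf P$, not necessarily distinct, such that $h_{\Gamma\cap\mathsf G}(\beta_1+\dots+\beta_p)=1$.*

In the following cases one recovers the unstable Jacobian.

**Corollary 1.2.** *One has $h_\Gamma(\mathcal J^u_p)=1$ if one of the following holds:*

1. *$\Lambda$ has finite $p$-volume and $\Gamma$ is irreducible on $\wedge^{p+1}V$;*
2. *$\Gamma<\mathsf{PO}(p+1,q)$ is $\mathbb H^{p+1,q-1}$-convex cocompact and $\Lambda$ is a $p$-sphere;*
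3. *$p=1$ and $\Lambda$ is a circle of finite length spanning $V$.*

Item 2 has no irreducibility assumption. It restores the application in [PSW23, §8] and covers the examples with which [St] disproves Lemma 6.8. Item 3 is essentially the case $p=1$ of [PSW23].

### Large exponents

Strong irreducibility alone gives no upper bound on $h_\Gamma(\mathcal J^u_p)$.

**Theorem B.** *Let $p\ge2$ and $d=\binom{2p+1}{p}$. For every $N$ there is a strongly irreducible projective Anosov subgroup $\Gamma<\mathsf{PSL}_d(\mathbb R)$ whose limit set is a $C^1$ sphere of dimension $p$ and for which*
$$h_\Gamma(\mathcal J^u_p)>N.$$

Thus [PSW23, Theorem A] fails for every $p\ge2$. The same examples have affinity exponent greater than $p$, so strong irreducibility does not force equality in the dimension bound of [PSW23, Theorem B].

### Converse statements

**Theorem C.** *Let $\Gamma$ be projective Anosov and let $\Lambda$ have topological dimension $p\ge1$. Then $h_\Gamma(\mathcal J^u_p)\ge1$. If equality holds and $\Gamma$ is irreducible on $V$, then $\mathcal H^p(\Lambda)<\infty$. If $\Gamma$ is irreducible on $\wedge^{p+1}V$, the following are equivalent:*

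1. *$h_\Gamma(\mathcal J^u_p)=1$;*
2. *$\mathcal H^p(\Lambda)<\infty$;*
3. *$\mathcal H^p(\Lambda)<\infty$ and $\Lambda$ is $p$-rectifiable.*

For curves we obtain the full analogue of Bowen's dichotomy.

**Theorem D.** *Let $\Gamma<\mathsf{PGL}_d(\mathbb R)$ be irreducible and projective Anosov, and suppose that $\Lambda$ is a topological circle. The following are equivalent:*

1. *$\dim_H\Lambda=1$;*
2. *$h_\Gamma(\mathsf a_1)=1$;*
3. *$\Lambda$ is a Lipschitz submanifold.*

*If $\Gamma$ is also $\mathsf a_2$-Anosov, they hold if and only if $\Gamma$ is $(1,1,2)$-hyperconvex, and then $\Lambda$ is $C^1$.*

The case $d=3$ is a theorem of Yao [Ya], answering a question of Li–Pan–Xu [LPX]. The last assertion confirms, for the first root, the expectation in [PSW23] that curves which are Lipschitz but not $C^1$ do not occur for internal roots.

We do not obtain the analogue of Theorem D for $p\ge2$. In the equivalence of Theorem C, it remains open whether finite measure can be weakened to $\dim_H\Lambda=p$, and whether rectifiable can be improved to Lipschitz.

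### Plan of the paper

Section 2 collects facts on shadows. Theorem A and its corollaries are proved in §3, Theorem C in §4 and Theorem D in §5. The examples of Theorem B are built in §6, which is independent of §§3–5.

## 2. Preliminaries

### 2.1. Anosov subgroups

We represent elements of $\mathsf{PGL}(V)$ by matrices with $|\det|=1$. The sign ambiguity affects neither norms nor invariant subspaces. Subquotients of exterior powers carry the induced Euclidean norms. For $x\in\mathbb P(V)$ we let $v_x\in x$ be a unit vector, and $d(x,y)=\|v_x\wedge v_y\|$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

A finitely generated group $\Gamma$ is *projective Anosov* if $\mathsf a_1(\gamma)\ge c|\gamma|-C$, where $|\gamma|$ is the word length. We use the following standard facts [GW, KLP, BPS]. The group $\Gamma$ is hyperbolic, and $\partial\Gamma$ is equivariantly identified with $\Lambda$. Each $z\in\Lambda$ determines a unit linear form $\ell_z$, up to sign and continuously in $z$. The form $\ell_z\circ\gamma$ is proportional to $\ell_{\gamma^{-1}z}$, and for $x\in\Lambda$ one has $\ell_z(v_x)=0$ if and only if $x=z$. If $\gamma_n\to y\in\Lambda$ and $\gamma_n^{-1}\to z\in\Lambda$, then up to signs
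$$\gamma_n/\|\gamma_n\|\longrightarrow v_y\otimes\ell_z. \tag{2.1}$$
In all our statements $\Lambda$ is infinite. Hence $\Gamma$ acts minimally on $\Lambda$ and cocompactly on distinct triples, and repelling fixed points are dense.

For a non-zero subquotient $Q$ of $\wedge^{p+1}V$ we have
$$c|\gamma|-C\le p\,\mathsf a_1(\gamma)\le\mathcal J^u_p(\gamma)\le\mathcal J_Q(\gamma)\le C|\gamma|.$$
Put $Z_n(Q)=\sum_{|\gamma|=n}e^{-\mathcal J_Q(\gamma)}$. The inequalities above give:

- **(E1)** if $Z_n(Q)$ is bounded, then $h_\Gamma(\mathcal J_Q)\le1$;
- **(E2)** if $Z_n(Q)\not\to0$, then $h_\Gamma(\mathcal J_Q)\ge1$;
- **(E3)** if $\limsup\frac1n\log Z_n(Q)>0$, then $h_\Gamma(\mathcal J_Q)>1$.

Multiplying by a generator changes $\mathcal J_Q$ by a bounded amount, so $Z_{n+1}(Q)\le CZ_n(Q)$.

### 2.2. Shadows

Let $S_R(\gamma)\subset\Lambda$ be the set of endpoints of geodesic rays from the identity that pass within distance $R$ of $\gamma$. Put $B_R(\gamma)=\gamma^{-1}S_R(\gamma)$. Hyperbolicity gives two properties [Co]:

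- **(S1)** the shadows $S_R(\gamma)$ with $|\gamma|=n$ cover $\Lambda$, with multiplicity bounded independently of $n$;
- **(S2)** $\sup_\gamma\operatorname{diam}(\Lambda\setminus B_R(\gamma))\to0$ as $R\to\infty$.

The next lemma is a form of the covering argument of [PSW23, §3].

**Lemma 2.1.** *Fix $R$. Then $\|\gamma v_x\|\ge c\|\gamma\|$ for all $\gamma\in\Gamma$ and $x\in B_R(\gamma)$. The diameter of $S_R(\gamma)$ tends to $0$ as $|\gamma|\to\infty$, and for every compact $K\subset\Lambda$,*
$$\mathcal H^p(K)\le C\liminf_{n\to\infty}\sum_{|\gamma|=n,\ S_R(\gamma)\cap K\ne\emptyset}e^{-\mathcal J^u_p(\gamma)}. \tag{2.2}$$

*Proof.* If the first claim fails, there are $x_n\in B_R(\gamma_n)$ with $\|\gamma_nv_{x_n}\|/\|\gamma_n\|\to0$. Passing to a subsequence, $\gamma_n^{-1}\to z\in\Lambda$ and $x_n\to x$. Rays from $\gamma_n^{-1}$ to $x_n$ meet a fixed ball, so $x\ne z$. By (2.1) the ratio tends to $|\ell_z(v_x)|\ne0$, a contradiction.

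It follows that, in an orthonormal basis of axes of the image of the unit ball under $\gamma$, the $j$-th coordinate of $\gamma v_x/\|\gamma v_x\|$ is at most $C\sigma_j/\sigma_1$ in absolute value. For large $|\gamma|$, the shadow therefore lies in a box with sides $C\sigma_j/\sigma_1$, $2\le j\le d$, in the affine chart centered at the first axis. This box is covered by $C\prod_{j=2}^p(\sigma_j/\sigma_{p+1})$ sets of diameter at most $C\sigma_{p+1}/\sigma_1$. The $p$-th powers of these diameters sum to at most $Ce^{-\mathcal J^u_p(\gamma)}$. Now use (S1). ∎

## 3. The Jacobian of the tangent module

Throughout this section $\Lambda$ has finite $p$-volume.

### 3.1. The rectifiable part

Up to $\mathcal H^p$-null sets, $\Lambda$ splits uniquely into a $p$-rectifiable part and a purely unrectifiable part [Fe69, Chapter 3]. Let $\mu$ be the restriction of $\mathcal H^p$ to the first. By uniqueness, $\Gamma$ preserves the measure class of $\mu$. The following fact goes back to Federer [Fe47].

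**Lemma 3.1.** *The measure $\mu$ is non-zero.*

*Proof.* By the sum theorem for dimension, some compact $X\subset\Lambda$ lying in an affine chart $\mathbb R^{d-1}$ has topological dimension $p$. Suppose $\mu=0$. By the Besicovitch–Federer theorem, almost every orthogonal projection of $X$ to a $p$-plane is null. We can thus choose coordinates in which all projections of $X$ to coordinate $p$-planes are null. After a generic translation of $X$, these projections all miss $\mathbb Q^p$. Then every point of $X$ has at most $p-1$ rational coordinates. The set of such points has dimension $p-1$ [HW], a contradiction. ∎

For $\mu$-almost every $x$, choose an orthonormal basis $w_1,\dots,w_p\in v_x^\perp$ of the approximate tangent space and put
$$\tau(x)=v_x\wedge w_1\wedge\dots\wedge w_p .$$
This unit vector is well defined up to sign, and $\tau(\gamma x)=\pm\gamma\tau(x)/\|\gamma\tau(x)\|$. The tangent module $T$ is the smallest subspace containing $\tau(x)$ for almost every $x$. It is non-zero and $\Gamma$-invariant.

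The differential of $\gamma$ sends $w\in v_x^\perp$ to the component of $\gamma w/\|\gamma v_x\|$ orthogonal to $\gamma v_x$. So, as in [PSW23, §6], the Jacobian of $\gamma$ along the tangent space is $\|\gamma\tau(x)\|/\|\gamma v_x\|^{p+1}$.

### 3.2. A shadow lemma

Let $q:T\to Q$ be a non-zero quotient and put $\mu_Q=\|q\tau\|\,\mu$. This measure is finite and non-zero. By the area formula, for every Borel set $B\subset\Lambda$,
$$\mu_Q(\gamma B)=\int_B\frac{\|\gamma\, q\tau(x)\|}{\|\gamma v_x\|^{p+1}}\,d\mu(x). \tag{3.1}$$
We now prove a version of Sullivan's shadow lemma [Su]. Measuring $\gamma$ on $Q$ removes any need for transversality of the tangent spaces.

**Proposition 3.2.** *For $R$ large, $\mu_Q(S_R(\gamma))\asymp e^{-\mathcal J_Q(\gamma)}$ for all $\gamma\in\Gamma$.*

*Proof.* By (3.1) and Lemma 2.1,
$$\mu_Q(S_R(\gamma))\asymp\|\gamma\|^{-p-1}\int_{B_R(\gamma)}\|\gamma\,q\tau\|\,d\mu .$$
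The integral is at most $\mu(\Lambda)\|\gamma\|_Q$.

By the definition of $T$, no proper subspace of $Q$ contains almost all the vectors $q\tau(x)$. Hence $A\mapsto\int_\Lambda\|A\,q\tau\|\,d\mu$ is a norm on $\operatorname{End}(Q)$, and it is at least $2\varepsilon\|A\|$ for some $\varepsilon>0$. Since $\mu$ is finite and has no atoms, (S2) gives $\mu(\Lambda\setminus B_R(\gamma))\le\varepsilon$ for all $\gamma$ once $R$ is large. The integral over $B_R(\gamma)$ is then at least $\varepsilon\|\gamma\|_Q$. ∎

*Proof of Theorem A.* Proposition 3.2 and (S1) give $Z_n(Q)\asymp\mu_Q(\Lambda)$. Apply (E1) and (E2). ∎

*Proof of Corollary 1.1.* Replace $\Gamma$ by the finite index subgroup $\Gamma\cap\mathsf G$, which has the same limit set. By Zariski density, $T$ is a $\mathsf G$-module. Let $Q$ be an irreducible quotient of it. Let $\chi$ and $\chi_Q$ be the highest restricted weights of $V$ and $Q$, and let $v_0$ span the highest weight line of $V$. Up to bounded errors, $\log\|\gamma\|$ and $\log\|\gamma\|_Q$ are the values of $\chi$ and $\chi_Q$ on the Cartan projection. By Theorem A it suffices to write $(p+1)\chi-\chi_Q$ as a sum of $p$ roots of the unipotent radical.

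The subspace $L=v_0\wedge\bigwedge^p(\mathfrak gv_0)$ is $\mathsf P$-invariant, and its weights have the form $(p+1)\chi-(\beta_1+\dots+\beta_p)$ with such roots $\beta_i$. Since $\Lambda$ lies in the closed orbit $\mathsf G\cdot[v_0]$, almost every $\tau(x)$ lies in a $\mathsf G$-translate of $L\cap T$. The image of $L\cap T$ in $Q$ is therefore non-zero and $\mathsf P$-invariant. By Engel's theorem it contains a non-zero vector fixed by the maximal unipotent subgroup, that is, a vector of weight $\chi_Q$. So $\chi_Q$ is a weight of $L$. ∎

### 3.3. When the unstable Jacobian is the right one

Call $T$ *dominant* if $\|\gamma\|_T\asymp\|\wedge^{p+1}\gamma\|$ on $\Gamma$.

**Proposition 3.3.** *If $T$ is dominant, then $h_\Gamma(\mathcal J^u_p)=1$ and $\Lambda$ is $p$-rectifiable.*

*Proof.* The difference $\mathcal J_T-\mathcal J^u_p$ is bounded, so Theorem A gives the first claim. Let $K\subset\Lambda$ be compact. By Proposition 3.2 and (S1), the $n$-th sum in (2.2) is at most $C\mu(K_n)$, where the $K_n$ are neighborhoods shrinking to $K$. Thus $\mathcal H^p(K)\le C\mu(K)$, and the purely unrectifiable part is null. ∎

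Choose a singular value decomposition of each $\gamma$, and let $K_\gamma\subset V$ be the span of its $d-p-1$ least expanded directions.

**Lemma 3.4.** *Suppose that $\Lambda$ is $p$-rectifiable. Suppose also that, for every $K$ in the closure of $\{K_\gamma\}$, the image of $\Lambda\setminus\mathbb P(K)$ in $\mathbb P(V/K)$ has positive Lebesgue measure. Then $T$ is dominant.*

*Proof.* Let $\omega_K$ be a unit decomposable $(p+1)$-form with kernel $K$. The Jacobian of the projection along the tangent space at $x$ is a multiple of $|\omega_K(\tau(x))|$. By the area formula, $\omega_K$ does not vanish on $T$. By compactness $\|\omega_{K_\gamma}|_T\|\ge c$ for all $\gamma$. Finally, $\|\gamma t\|\ge\|\wedge^{p+1}\gamma\|\,|\omega_{K_\gamma}(t)|$ for every $t\in T$. ∎

**Lemma 3.5.** *If the limit set of a projective Anosov group is a topological circle spanning $V$, then every non-degenerate arc of it spans $V$.*

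*Proof.* Suppose that an arc $A$ lies in a hyperplane $H$. Take $g\in\Gamma$ with repelling point in the interior of $A$. Every point of $\Lambda$, except possibly the attracting point of $g$, lies in $g^nA$ for large $n$. So any limit of the hyperplanes $g^nH$ contains $\Lambda$, a contradiction. ∎

*Proof of Corollary 1.2.* In each case we check that $T$ is dominant. In case 1, $T=\wedge^{p+1}V$.

In case 3, $\Lambda$ is rectifiable. By Lemma 3.5, the projection from a subspace $K$ of codimension two is non-constant on any arc missing $\mathbb P(K)$. Its image contains an interval, and Lemma 3.4 applies.

In case 2, $\Lambda$ is a Lipschitz sphere [PSW23, §8]. It lifts continuously to isotropic vectors $v_x$ with $\langle v_x,v_y\rangle<0$ for $x\ne y$ [DGK]. Choose an orthonormal basis with $p+1$ positive vectors $e_i$ and $q$ negative vectors $f_j$, and use the Cartan decomposition of $\mathsf O(p+1,q)$. Then $K_\gamma$ is the image, under an element of $\mathsf O(p+1)\times\mathsf O(q)$, of the span of the $e_i-f_i$ with $i\le\min(p+1,q)$ and the $f_j$ with $j>p+1$. So the form is non-positive on every $K$ in the closure of $\{K_\gamma\}$.

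For $x\ne y$ and $t>0$, the vector $v_x-tv_y$ has square norm $-2t\langle v_x,v_y\rangle>0$, so it is not in $K$. Hence $\Lambda\setminus\mathbb P(K)$ is non-empty and injects continuously into the $p$-sphere of rays of $V/K$. By invariance of domain its image is open, and Lemma 3.4 applies. ∎

## 4. From the critical exponent to finite volume

We prove Theorem C by showing that the sums $Z_n$ are either bounded or grow exponentially. The following lemma adapts the quasi-multiplicativity of irreducible families of matrices (Feng [Fg]) so as to control word length as well.

**Lemma 4.1.** *Let $E$ be an irreducible submodule of $\wedge^{p+1}V$. There are a finite set $F\subset\Gamma$ and constants $c,k$ with the following property. For all $\gamma,\eta\in\Gamma$, some $f\in F$ satisfies*
$$\|\gamma f\eta\|_E\ge c\|\gamma\|_E\|\eta\|_E,\qquad \big||\gamma f\eta|-|\gamma|-|\eta|\big|\le k.$$

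*Proof.* Let $A,B\in\operatorname{End}(E)$ have norm one and let $z,y\in\Gamma\cup\partial\Gamma$. We claim that there is $f\in\Gamma$ such that $AfB\neq0$ and such that $z$ and $fy$ are not the same point of $\partial\Gamma$.

By irreducibility, $f\mapsto AfB$ is not identically zero. This settles the claim unless $y,z\in\partial\Gamma$ and this function is supported in $\{f:fy=z\}$. In that case the translate $f\mapsto Ag^{-1}fB$ is supported in $\{f:fy=gz\}$. Since the orbit of $z$ is infinite, infinitely many translates have disjoint supports and so are linearly independent. But they all lie in the finite-dimensional space of functions $f\mapsto A'fB$ with $A'\in\operatorname{End}(E)$. The claim follows.

For this $f$, and $(A',B',z',y')$ near $(A,B,z,y)$, the norm $\|A'fB'\|$ is bounded below and the Gromov product $(z'|fy')$ is bounded above. By compactness, finitely many $f$ suffice for all quadruples. Apply this to $(\gamma/\|\gamma\|_E,\ \eta/\|\eta\|_E,\ \gamma^{-1},\ \eta)$, and use $|\gamma f\eta|=|\gamma|+|f\eta|-2(\gamma^{-1}|f\eta)$. ∎

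**Proposition 4.2.** *If $E$ is irreducible and $h_\Gamma(\mathcal J_E)\le1$, then $Z_n=Z_n(E)$ is bounded.*

*Proof.* With $f$ as in Lemma 4.1, we have $\mathcal J_E(\gamma f\eta)\le\mathcal J_E(\gamma)+\mathcal J_E(\eta)+C$. Let $|\gamma|=n$, $|\eta|=m$ and $g=\gamma f\eta$. By the length estimate and hyperbolicity, $\gamma$ lies within bounded distance of the point at distance $\min(n,|g|)$ from the identity on a fixed geodesic to $g$. Thus each $g$ arises from boundedly many pairs $(\gamma,\eta)$. For $n+m\ge k$ we get
$$Z_nZ_m\le C\sum_{|j|\le k}Z_{n+m+j}\le C_0Z_{n+m-k}.$$
The sequence $a_n=Z_{n+k}/C_0$ therefore satisfies $a_na_m\le a_{n+m}$. If $a_n>1$ for some $n\ge1$, then $a_{jn}\ge a_n^j$, which contradicts (E3). ∎

*Proof of Theorem C.* By Szpilrajn's theorem [HW], $\mathcal H^p(\Lambda)>0$. So (2.2) and (E2) give $h_\Gamma(\mathcal J^u_p)\ge1$.

Suppose that $h_\Gamma(\mathcal J^u_p)=1$ and that $\wedge^{p+1}V=\bigoplus E_i$ is a sum of irreducible modules. By Chevalley's theorem, such a decomposition exists whenever $V$ is irreducible. Since $\mathcal J_{E_i}\ge\mathcal J^u_p$, Proposition 4.2 bounds each $Z_n(E_i)$. Moreover $e^{-\mathcal J^u_p}\asymp\sum_ie^{-\mathcal J_{E_i}}$, so (2.2) gives $\mathcal H^p(\Lambda)<\infty$. This proves the second assertion and the implication 1 ⇒ 2.

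If $\wedge^{p+1}V$ is irreducible and 2 holds, then $T=\wedge^{p+1}V$, and Proposition 3.3 gives 1 and 3. The implication 3 ⇒ 2 is trivial. ∎

## 5. Limit curves of dimension one

In this section $\Gamma$ is irreducible and $\Lambda$ is a topological circle. Arcs are closed and non-degenerate, and by Lemma 3.5 they span $V$. As in [Bo] and Bishop–Jones [BJ], we will gain dimension from folding at every scale. Since the action is not conformal, we measure folding by linear projections.

### 5.1. Monotone projections

Let $\mathcal X$ be the compact space of pairs $\omega=(z,W)$, where $z\in\Lambda$ and $W\subset V^*$ is a plane containing $\ell_z$. The group acts by $\gamma(z,W)=(\gamma z,W\circ\gamma^{-1})$. Complete $\ell_z$ to an orthonormal basis $(\ell_z,\ell)$ of $W$ and put
$$f_\omega=\ell/\ell_z:\Lambda\setminus\{z\}\to\mathbb R,\qquad \beta_\omega=\ell_z\wedge\ell.$$
Both are defined up to sign and depend continuously on $\omega$. The function $f_{\gamma\omega}\circ\gamma$ is a non-constant affine function of $f_\omega$. Since arcs span $V$, the function $f_\omega$ is constant on no arc.

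Let $\mathcal M\subset\mathcal X$ be the set of $\omega$ for which $f_\omega$ is monotone on $\Lambda\setminus\{z\}\cong\mathbb R$. It is closed and invariant, and $f_\omega$ is injective for $\omega\in\mathcal M$.

Fix a compact set of distinct triples of $\Lambda$ that meets every orbit. If $A$ is an arc with endpoints $a,b$ and $z\notin A$, call $(A,z)$ *normalized* when $(a,b,z)$ belongs to this set. Normalized pairs form a compact family.

**Lemma 5.1.** *Fix an arc $A_0$ and a point $z_0\in\Lambda\setminus A_0$. Let $A\subset A_0$ be an arc, and choose $\gamma$ such that $(\gamma^{-1}A,\gamma^{-1}z_0)$ is normalized. Then, with constants independent of $A$ and $\gamma$,*
$$\|\gamma v_x\|\asymp\|\gamma\|\quad\text{for }x\in\gamma^{-1}A,\qquad \operatorname{diam}A\le C\,\frac{\sigma_2}{\sigma_1}(\gamma).$$

*Proof.* For $x\in\gamma^{-1}A$, both $|\ell_{z_0}(v_{\gamma x})|$ and $|\ell_{\gamma^{-1}z_0}(v_x)|$ are bounded below. Hence
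$$\|\gamma v_x\|\asymp|\ell_{z_0}(\gamma v_x)|\asymp\|\ell_{z_0}\circ\gamma\|,$$
and the right side does not depend on $x$. Normalized arcs span $V$ and form a compact family, so $\max_{x\in\gamma^{-1}A}\|\gamma v_x\|\ge c\|\gamma\|$. This proves the first estimate. The second follows from
$$d(\gamma x,\gamma y)=\frac{\|\gamma(v_x\wedge v_y)\|}{\|\gamma v_x\|\,\|\gamma v_y\|}. \qquad ∎$$

### 5.2. Folding increases the dimension

**Proposition 5.2.** *If some non-empty closed invariant set $\mathcal Y\subset\mathcal X$ is disjoint from $\mathcal M$, then $\dim_H\Lambda>1$.*

*Proof.* **Step 1: for $\omega=(z,W)\in\mathcal Y$, the function $f_\omega$ is monotone on no arc.** Suppose it is monotone on an arc $A\not\ni z$. Take $g\in\Gamma$ with repelling point in the interior of $A$, and let $y$ be its attracting point. A subsequence of $g^n\omega$ converges to some $\omega'=(y,W')\in\mathcal Y$. Every arc missing $y$ lies in $g^nA$ for large $n$, and $f_{g^n\omega}$ is monotone on $g^nA$. So $\omega'\in\mathcal M$, a contradiction.

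**Step 2: uniform folding.** We claim that there are an integer $N\ge2$ and $\delta>0$ with the following property. Let $\omega=(z,W)\in\mathcal Y$, let $(A,z)$ be normalized, and divide $f_\omega(A)$ into $N$ equal closed intervals. Then one of these intervals is the image of each of two subarcs of $A$ that are at distance at least $\delta$.

By Step 1, the interior of $A$ contains two disjoint arcs whose images contain a common non-degenerate closed interval $J$ in their interiors. The same arcs and interval work for nearby $(\omega,A)$, with the sign of $f_\omega$ chosen continuously. By compactness we may assume that the two arcs are $\delta$-separated and that $|J|\ge c\,|f_\omega(A)|$, with uniform $\delta$ and $c$. If $N\ge2/c$, one of the $N$ intervals lies in $J$. Shrinking the two arcs so that their images equal this interval proves the claim.

**Step 3: folding at all scales.** Fix $\omega_0=(z_0,W_0)\in\mathcal Y$ and an arc $A_0\not\ni z_0$. Rescale $f=f_{\omega_0}$ so that $f(A_0)=[0,1]$. Note that $f$ is Lipschitz on $A_0$.

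Let $A\subset A_0$ be an arc, take $\gamma$ as in Lemma 5.1, and apply Step 2 to $\gamma^{-1}\omega_0$ and $\gamma^{-1}A$. We have
$$d(\gamma x,\gamma y)\ge(\sigma_d/\sigma_1)^2(\gamma)\,d(x,y)\ge e^{-C|\gamma|}d(x,y),\qquad |f(A)|\le C\operatorname{diam}A\le Ce^{-c|\gamma|}.$$
So there are $c_0>0$ and $\kappa\ge1$, independent of $A$, such that one of the $N$ equal parts of $f(A)$ is the image of two subarcs at distance at least $c_0|f(A)|^\kappa$. Call this part *special*. For each of the other parts, choose one subarc of $A$ that maps onto it.

**Step 4: a measure.** Take independent uniform digits $j_1,j_2,\ldots\in\{1,\dots,N\}$ and independent fair coins. Given $A_{k-1}$, let $A_k$ be the chosen subarc over the $j_k$-th part of $f(A_{k-1})$. If that part is special, the $k$-th coin selects one of the two subarcs. Then $f(A_k)$ is the $N$-adic interval of length $N^{-k}$ with digits $j_1,\dots,j_k$. Since $f$ is constant on no arc, $\bigcap A_k$ is a single point $X$.

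Let $b_k$ be the number of coins used in the first $k$ steps. At each step a coin is used with conditional probability $1/N$, so $b_k/k\to1/N$ almost surely. Choose $k_0$ such that the event
$$G=\{b_k\ge k/(2N)\text{ for all }k\ge k_0\}$$
has positive probability, and put $\nu(U)=\operatorname{Prob}(\{X\in U\}\cap G)$.

Let $U\subset A_0$ be a Borel set of diameter at most $N^{-k}$, with $k$ large, and put $m=\lfloor k/(2\kappa)\rfloor$. Since $f$ is Lipschitz, at most $C$ strings $(j_1,\dots,j_k)$ are compatible with $X\in U$. Fix one of them. All outcomes with these digits and with $X\in U$ share the arcs $A_1,\dots,A_m$. Indeed, two outcomes that first differ at one of these steps end at distance at least $c_0N^{-\kappa m}>N^{-k}$. On $G$, this prescribes at least $m/(2N)$ coins. Therefore
$$\nu(U)\le CN^{-k}2^{-m/(2N)}\le CN^{-k(1+\varepsilon)},\qquad \varepsilon=\frac{\log2}{4\kappa N\log N}.$$
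The mass distribution principle gives $\dim_H\Lambda\ge1+\varepsilon$. ∎

### 5.3. Monotone projections give a Lipschitz graph

Assume now that $\dim_H\Lambda=1$. By Proposition 5.2, $\mathcal M$ meets every non-empty closed invariant subset of $\mathcal X$. Let $E\ne0$ be the submodule of $\wedge^2V^*$ spanned by the $\beta_\omega$ with $\omega\in\mathcal M$. Choose $\omega_i=(z_i,W_i)\in\mathcal M$, $1\le i\le r$, such that the $\beta_i=\beta_{\omega_i}$ form a basis of $E$.

**Lemma 5.3.** *For all $\gamma\in\Gamma$, one has $\sum_i\|\beta_i\circ\gamma\|\ge c\,\sigma_1(\gamma)\sigma_2(\gamma)$.*

*Proof.* Since $V$ is irreducible, $E$ has an invariant complement $E'$. Suppose that the estimate fails along a sequence $\gamma_n$. We may assume $\gamma_n^{-1}\to z\in\Lambda$. Write singular value decompositions $\gamma_n=k_na_nl_n$ with $l_n\to l$, and put $\theta_n=(e_1^*\wedge e_2^*)\circ k_n^{-1}$. Then
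$$\frac{\theta_n\circ\gamma_n}{\sigma_1(\gamma_n)\sigma_2(\gamma_n)}\longrightarrow\beta:=(e_1^*\wedge e_2^*)\circ l .$$
The $E$-components of the $\theta_n$ are bounded, so our assumption forces $\beta\in E'$. By (2.1), $e_1^*\circ l=\pm\ell_z$, so $\beta=\pm\beta_\omega$ for some $\omega\in\mathcal X$. The set $\{\omega:\beta_\omega\in E'\}$ is thus non-empty, closed, invariant and disjoint from $\mathcal M$. This is a contradiction. ∎

**Proposition 5.4.** *$\Lambda$ is a Lipschitz submanifold.*

*Proof.* Let $A_0$ be an arc missing all the $z_i$, and write $f_i=f_{\omega_i}$. Let $a\ne b$ be points of $A_0$ and let $A$ be the subarc between them. Take $\gamma$ as in Lemma 5.1, with $z_0=z_1$, and put $\hat a=\gamma^{-1}a$, $\hat b=\gamma^{-1}b$. For $x\in\{\hat a,\hat b\}$ and every $i$,
$$|\ell_{\gamma^{-1}z_i}(v_x)|=\frac{|\ell_{z_i}(\gamma v_x)|}{\|\ell_{z_i}\circ\gamma\|}\ge c\,\frac{\|\gamma v_x\|}{\|\gamma\|}\ge c'.$$
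So the triples $(\hat a,\hat b,\gamma^{-1}z_i)$ stay in a compact set of distinct triples. The set $\mathcal M$ is compact, and $f_\omega$ is injective for $\omega\in\mathcal M$. It follows that $|\beta_{\gamma^{-1}\omega_i}(v_{\hat a}\wedge v_{\hat b})|\ge c$. Hence
$$|f_i(a)-f_i(b)|\ge|\beta_i(v_a\wedge v_b)|=\frac{\|\beta_i\circ\gamma\|\,|\beta_{\gamma^{-1}\omega_i}(v_{\hat a}\wedge v_{\hat b})|}{\|\gamma v_{\hat a}\|\,\|\gamma v_{\hat b}\|}\ge c\,\frac{\|\beta_i\circ\gamma\|}{\|\gamma\|^2}.$$
Choose signs so that all the $f_i$ increase along $A_0$, and put $F=\sum f_i$. Lemmas 5.3 and 5.1 give
$$|F(a)-F(b)|\ge c\,\frac{\sigma_2}{\sigma_1}(\gamma)\ge c'\,d(a,b).$$

The function $F$ is smooth on a neighborhood of $A_0$ in $\mathbb P(V)$. In an affine chart around an interior point $x_0$ of $A_0$, we deduce that $|dF_{x_0}(a-b)|\ge c|a-b|$ for $a,b\in\Lambda$ near $x_0$. So near $x_0$, the curve $\Lambda$ is a Lipschitz graph over the linear coordinate $dF_{x_0}$. By minimality the same holds near every point. ∎

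*Proof of Theorem D.* The implication 1 ⇒ 3 is Proposition 5.4. The implication 3 ⇒ 2 is Corollary 1.2, since $\mathcal J^u_1=\mathsf a_1$. The implication 2 ⇒ 1 follows from Theorem C.

Suppose that $\Gamma$ is $\mathsf a_2$-Anosov, with boundary map $\xi^{d-2}$. The pairs $(z,\operatorname{Ann}\xi^{d-2}(z))$ form a minimal closed invariant subset of $\mathcal X$. If 1 holds, this subset meets $\mathcal M$ by Proposition 5.2, so it is contained in $\mathcal M$. This says that $x+y+\xi^{d-2}(z)$ is direct for all distinct $x,y,z\in\Lambda$, which is $(1,1,2)$-hyperconvexity. Conversely, hyperconvexity implies that $\Lambda$ is $C^1$ [PSW21, ZZ]. ∎

## 6. Bending and symmetric powers

Fix $p\ge2$. We first make the exponent of $\mathsf a_1$ large for a convex projective manifold of dimension $p+1$. We then apply a symmetric power, which leaves the regularity of the limit set unchanged.

### 6.1. Bending

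By Millson [Mi], there is a closed orientable hyperbolic $(p+1)$-manifold containing a connected, two-sided, non-separating, embedded totally geodesic hypersurface. Its fundamental group $\Delta<\mathsf{SO}_0(p+1,1)$ is an HNN extension
$$\Delta=\langle\Delta_0,s\mid s^{-1}cs=\phi(c),\ c\in\Sigma\rangle .$$
Here $\Sigma<\Delta_0$ is the stabilizer of a hyperplane $H\cong\mathbb H^p$. It acts cocompactly on $H$ and fixes a unit normal vector $n\in\mathbb R^{p+1,1}$. Distinct translates of $H$ are disjoint. Consequently $|\langle n,sn\rangle|\ge1$. Also $\Sigma\cap s^{-1}\Sigma s$ is trivial, since the axis of a non-trivial element would lie in both $H$ and $s^{-1}H$.

Let $\Pi_n(x)=\langle n,x\rangle n$ and $g_t=\mathrm{Id}+(e^t-1)\Pi_n$. The matrix $g_t$ commutes with $\Sigma$. The bending of Johnson–Millson [JM] is the family $\rho_t:\Delta\to\mathsf{PSL}_{p+2}(\mathbb R)$ that equals the inclusion on $\Delta_0$ and satisfies $\rho_t(s)=g_ts$. We use three known facts.

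- Every $\rho_t$ is discrete and faithful, and acts cocompactly on a properly convex open set $\Omega_t$ (Koszul [Ko], Benoist [Be05]).
- The set $\Omega_t$ is strictly convex with $C^1$ boundary [Be04], and $\rho_t(\Delta)$ is projective Anosov with limit set $\partial\Omega_t$ [GW].
- Either $\Omega_t$ is an ellipsoid or $\rho_t(\Delta)$ is Zariski dense [Be00].

**Lemma 6.1.** *The products $c_1s\,c_2s\cdots c_ks$, for $k\ge1$ and $(c_1,\dots,c_k)\in\Sigma^k$, are pairwise distinct.*

*Proof.* The exponent sum of $s$ determines $k$. Suppose that $c_1s\cdots c_ks=c_1's\cdots c_k's$, and put $c=c_1'^{-1}c_1$. If $k=1$, then $c=1$. If $k\ge2$, then
$$s^{-1}c_k'^{-1}\cdots s^{-1}\big(c_2'^{-1}\phi(c)c_2\big)s\cdots c_ks=1 .$$
By Britton's lemma the bracket lies in $\Sigma$. Thus $\phi(c)\in\Sigma\cap s^{-1}\Sigma s$, and again $c=1$. Conclude by induction. ∎

**Proposition 6.2.** *The exponents $h_{\rho_t(\Delta)}(\mathsf a_1)$ are unbounded as $t\to\infty$.*

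*Proof.* **Step 1: a matrix of rank two.** On $n^\perp\times n^\perp$ consider the bilinear form
$$D(v,w)=\langle v,sw\rangle\langle n,sn\rangle-\langle v,sn\rangle\langle n,sw\rangle .$$
We have $D(v,w)=\langle v,w'\rangle$ with $w'=s\big(\langle n,sn\rangle w-\langle n,sw\rangle n\big)$. The vector $w'$ lies in $n^\perp$, and it is non-zero when $w\ne0$. So $D\ne0$. Isotropic vectors span $n^\perp$, and pairs of fixed points of elements of $\Sigma$ are dense in $\partial H\times\partial H$. We can therefore choose $b\in\Sigma$, with isotropic eigenvectors $v_\pm$ and eigenvalues $\lambda^{\pm1}$, $\lambda>1$, such that $D(v_-,v_+)\ne0$. As $j\to\infty$,
$$\lambda^{-j}b^j\to\Pi,\qquad\text{where}\quad \Pi(x)=\frac{\langle v_-,x\rangle}{\langle v_-,v_+\rangle}v_+ .$$

Since $p\ge2$, the group $\Sigma$ is non-elementary. Choose $u\in\Sigma$ with $u[v_+]\notin\{[v_+],[v_-]\}$. Then $\Pi u\Pi=\kappa\Pi$ with $\kappa\ne0$. Put
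$$L=(\kappa\Pi+\Pi_n)s .$$
The image of $L$ lies in the plane spanned by $v_+$ and $n$. Its determinant on this plane is $\kappa D(v_-,v_+)/\langle v_-,v_+\rangle\ne0$. Hence
$$\wedge^2L=\zeta\, y_0\otimes\varphi,\qquad y_0=v_+\wedge n,$$
for some $\zeta\neq0$ and some linear form $\varphi$ with $\varphi(y_0)=1$.

**Step 2: products of matrices near $L$.** Let $\mathcal U$ be a small bounded neighborhood of $L$. For $M\in\mathcal U$, the matrix $\wedge^2M$ preserves the cone $\{y:\|y\|\le2\|y_0\|\,|\varphi(y)|\}$, and on this cone it multiplies $|\varphi|$ by at least $|\zeta|/2$. So there is $\varepsilon\in(0,1)$ such that, for all $k$ and all invertible $M_1,\dots,M_k\in\mathcal U$,
$$\frac{\sigma_2}{\sigma_1}(M_1\cdots M_k)=\frac{\|\wedge^2(M_1\cdots M_k)\|}{\|M_1\cdots M_k\|^2}\ge\varepsilon^k. \tag{6.1}$$

**Step 3: many group elements near $L$.** Let $m$ be a large integer, and put $t=m\log\lambda$ and $c_i=b^iub^{m-i}\in\Sigma$. The $c_i$ are distinct, because $u$ does not fix $[v_+]$ and so commutes with no non-trivial power of $b$. Since $c_in=n$, the element $\rho_t(c_is)$ is represented by the matrix
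$$\lambda^{-m}c_ig_ts=\Big((\lambda^{-i}b^i)\,u\,(\lambda^{-(m-i)}b^{m-i})+(1-\lambda^{-m})\Pi_n\Big)s .$$
This tends to $L$ as $\min(i,m-i)\to\infty$. So there is $i_0$, independent of $m$, such that it lies in $\mathcal U$ whenever $i_0\le i\le m-i_0$. By Lemma 6.1 and (6.1), for every $r>0$,
$$\sum_{\gamma\in\Delta}e^{-r\,\mathsf a_1(\rho_t(\gamma))}\ge\sum_{k\ge1}\big((m-2i_0)\varepsilon^r\big)^k .$$
Thus $h_{\rho_t(\Delta)}(\mathsf a_1)\ge\log(m-2i_0)/\log(1/\varepsilon)$. Since $\varepsilon$ does not depend on $m$, this tends to infinity. ∎

### 6.2. The examples

*Proof of Theorem B.* By Proposition 6.2, choose $t$ with
$$h_{\rho_t(\Delta)}(\mathsf a_1)>\max\big\{p,\ Np(p+1)/2\big\}.$$
If $\Omega_t$ were an ellipsoid, $\rho_t(\Delta)$ would be a uniform lattice of $\mathbb H^{p+1}$ and this exponent would equal $p$. So $\rho_t(\Delta)$ is Zariski dense.

Let $V=\operatorname{Sym}^p\mathbb R^{p+2}$, of dimension $\binom{2p+1}{p}$, and let $\Gamma=\operatorname{Sym}^p\rho_t(\Delta)$. This group is strongly irreducible. For the natural scalar product, the singular values of $\operatorname{Sym}^pg$ are the monomials of degree $p$ in those of $g$. In particular $\mathsf a_1(\operatorname{Sym}^pg)=\mathsf a_1(g)$, so $\Gamma$ is projective Anosov. Its limit set is the image of $\partial\Omega_t$ under the Veronese embedding, which is a $C^1$ sphere of dimension $p$.

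The singular values of $\operatorname{Sym}^pg$ include the $p+1$ monomials $\sigma_1^{p-j}\sigma_2^j$, $0\le j\le p$. The product of the $p+1$ largest singular values is at least the product of these. Hence
$$\mathcal J^u_p(\operatorname{Sym}^pg)\le\sum_{j=0}^pj\,\mathsf a_1(g)=\frac{p(p+1)}2\,\mathsf a_1(g).$$
Therefore $h_\Gamma(\mathcal J^u_p)\ge\frac2{p(p+1)}h_{\rho_t(\Delta)}(\mathsf a_1)>N$. ∎

**Remark 6.3.** Take $N\ge1$. For $r\in[p,p+1]$, the series defining the affinity exponent is $\sum_\gamma e^{-\mathcal J^u_p(\gamma)}(\sigma_{p+2}/\sigma_1)(\gamma)^{r-p}$. Since $\log(\sigma_1/\sigma_{p+2})\le C\mathcal J^u_p+C$ on $\Gamma$, it diverges for $r$ slightly larger than $p=\dim_H\Lambda$. Theorem A still applies to $\Gamma$. Applying Proposition 3.2 to both groups shows that $\mathcal J_T$ is, up to a bounded error, the unstable Jacobian of $\rho_t$ on $\mathbb R^{p+2}$.
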